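\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\renewcommand{\P}{\mathbf P}
\newcommand{\E}{\mathbf E}
\renewcommand{\d}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\I}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\bPi}{\overline\Pi}

\title{\bf Yaglom's Theorem for Continuous-State\\ Nonlinear Branching Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Yaglom theorem for irreducible continuous-state nonlinear branching processes that need not come down from infinity. Suppose that the jump measure is non-arithmetic and has a uniformly exponential tail. Then, for any drift, any diffusion coefficient and any non-decreasing branching rate, the law conditioned on survival converges if and only if the extinction time has an exponential moment. The limit is the minimal quasi-stationary distribution. The same holds for stable jumps with a fast enough branching rate, and for arbitrary jumps in a Brownian environment. No Lyapunov function, spectral gap or strong Feller property is assumed. Some restriction on the jumps is necessary: the theorem fails for a suitable drift whenever the jump tail is regularly varying, and no moment condition weaker than Cram\'er's rules out such a failure. The proof rests on a rigidity property of downward passage times and on a pathwise decomposition of the extinction time.

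\smallskip
\noindent\textbf{Keywords:} nonlinear branching process, Yaglom limit, minimal quasi-stationary distribution, ratio limit theorem, first passage time.

\smallskip
\noindent\textit{MSC (2020):} 60J80, 60J76, 60F05
\end{abstract}

\section{Introduction}

A subcritical Galton--Watson process conditioned on survival converges in law. This is Yaglom's theorem \cite{Yag}. Its counterpart for continuous-state branching processes (CB-processes) can be found in \cite{Li00,Lam07}. The proofs use the branching property, which is lost as soon as reproduction depends on the size of the population.

A general model for such dependence is the \emph{continuous-state nonlinear branching process} (CSNBP) of Li, Yang and Zhou \cite{LYZ}, the nonnegative solution of
\begin{equation}\label{sde}
X_t=X_0+\int_0^tR_0(X_s)\,\d s+\int_0^t\sqrt{R_1(X_s)}\,\d B_s
+\int_0^t\!\int_0^\infty\!\!\int_0^{R_2(X_{s-})}z\,\tilde N(\d s,\d z,\d u).
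\end{equation}
Here $B$ is a Brownian motion, $N$ is an independent Poisson random measure with intensity $\d s\,\Pi(\d z)\,\d u$, $\tilde N$ is its compensated version, and $\int_0^\infty(z\wedge z^2)\,\Pi(\d z)<\infty$. Let $\tau$ be the extinction time. For an initial law $\mu$ on $(0,\infty)$ put
\[
\mu_t=\P_\mu(X_t\in\cdot\mid\tau>t).
\]
A fixed point of this evolution is a \emph{quasi-stationary distribution} (QSD). A common limit of $\mu_t$ for all point masses $\mu$ is a \emph{Yaglom limit}. There is often a continuum of QSDs, and the Yaglom limit is the one that describes a population that has survived for a long time.

Existence of QSDs is well understood. For processes without negative jumps, Noba and Yamato \cite{NY} showed that it is equivalent to the finiteness of some exponential moment of $\tau$, and they found all the QSDs. Much less is known about convergence. Li, Zheng and Zhou \cite{LZZ} established the strong Feller property and irreducibility of CSNBPs. With the criterion of \cite{GNW} they deduced exponential convergence of $\mu_t$ when the drift is negative and of superlinear polynomial size at infinity. An earlier result for CB-processes with strong competition is in \cite{LWZ}. For general processes without negative jumps, convergence is proved in \cite{NY,Yam24} when infinity is an entrance boundary and the semigroup is regular enough. In all these convergence results the process comes down from infinity and the QSD is unique. The Lyapunov criteria of \cite{CV} reach further, but they too produce a spectral gap.

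Without a gap, three difficulties arise. (i)~\textbf{No confinement}: a path that survives until time $t$ may spend almost all of that time far from the origin, so estimates on compact sets do not suffice. (ii)~\textbf{No explicit structure}: the generator is not symmetric, and there is no formula for a transform of $X_t$. (iii)~\textbf{No uniform aperiodicity}: at high levels the motion can be arbitrarily close to deterministic.

Known Yaglom theorems in the absence of an entrance boundary or a Lyapunov function mostly rely on special structure. Spectral theory handles birth--death processes and diffusions \cite{vD,KS,HK}. Fluctuation theory handles classes of L\'evy processes \cite{KP} and refracted L\'evy processes \cite{SW}. For CB-processes in a Brownian environment see \cite{LZZ2,Li26}. The closest general result is Kesten's theorem \cite{Kes} for Markov chains on $\{1,2,\dots\}$. It assumes essentially bounded jumps together with uniform irreducibility and aperiodicity, and Kesten showed by an example that the limit can fail to exist without such hypotheses.

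We prove a theorem of this generality for CSNBPs (Theorem~\ref{main}). In its first form it restricts only the jump measure, and it states that a Yaglom limit exists as soon as a QSD does. We also show that this statement is false for CSNBPs in general, even for irreducible strong Feller ones (Theorem~\ref{counter}). Two ingredients of the proof are new.

The first is a rigidity property. We cut the state space into cells that all have the same \emph{mean} descent time. If the descent time of a cell is nearly lattice-valued, then it is nearly constant, and the cell is long compared with the jumps.

The second is a pathwise decomposition. Cells with nearly constant descent time are very hard to cross upwards. So a path that survives until time $t$ must complete at least $t$ descents through the other cells, outside an event that is exponentially small even relative to survival. These descents are conditionally independent and uniformly non-lattice.

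From there, an exponential tilting argument in the spirit of Kingman and Orey \cite{KO} and Kesten \cite{Kes} gives a ratio limit theorem for $\tau$. We pass from $\tau$ to $\mu_t$ by an equivalence (Theorem~\ref{attr}) that Yamato \cite{Yam22} obtained for diffusions under a uniqueness hypothesis. Our proof of it uses the Volterra structure found in \cite{NY}.

\textbf{Organization of the paper.} Section~2 contains the assumptions and results. Section~3 collects estimates on descent times, and Section~4 proves the rigidity property. The ratio limit theorem is proved in Section~5 and applied to the conditioned laws in Section~6. Section~7 constructs the counterexamples.

\section{Assumptions and Main Results}

\subsection{Standing assumptions}

We work in the absorbing setting of \cite{LZZ}. The functions $R_0,R_1,R_2$ are continuous on $[0,\infty)$, locally Lipschitz on $(0,\infty)$, and vanish at $0$. Moreover $R_1\ge0$, and $R_2$ is non-decreasing and positive on $(0,\infty)$. We assume that \eqref{sde} has a pathwise unique non-explosive strong solution for each initial value. Then $X$ is a strong Markov process absorbed at $0$. Put $\tau_a=\inf\{t\ge0:X_t\le a\}$ and $\tau=\tau_0$. We assume throughout:
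\begin{description}
\item[(A1)] $R_1>0$ on $(0,\infty)$, or $\int_0^1z\,\Pi(\d z)=\infty$.
\item[(A2)] $\P_x(\tau<\infty)>0$ for all $x>0$.
\end{description}
If extinction is impossible there is nothing to condition on, so (A2) is no real restriction. We use two results of \cite{LZZ}. By Theorem~2.2 there, (A1) implies
\begin{equation}\label{irr}
\P_x(X_t\in O)>0\quad\text{for all }x,t>0\text{ and all nonempty open }O\subset(0,\infty).
\end{equation}
By Theorem~2.1 there, $x\mapsto\P_x(X_1\in\cdot)$ is continuous on $(0,\infty)$ in total variation under the following condition, which we need only to strengthen the mode of convergence:
\begin{description}
\item[(SF)] $R_1>0$ on $(0,\infty)$, or $\Pi(\d z)\ge\gamma z^{-1-\alpha}\,\d z$ on $(0,1]$ for some $\gamma>0$, $\alpha\in(0,2)$.
\end{description}
The \emph{decay parameter} is
\[
\lambda_0=\sup\{\lambda>0:\E_x\e^{\lambda\tau}<\infty\},\qquad\sup\emptyset=0 .
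\]
It is finite and does not depend on $x>0$ (Lemma~\ref{basic}). Weak convergence of $\mu_t$ always means convergence to a probability measure on $(0,\infty)$. We write $\bPi(z)=\Pi((z,\infty))$. We call $\Pi$ \emph{arithmetic} if it is nonzero and carried by $\{\delta,2\delta,\dots\}$ for some $\delta>0$. An infinite $\Pi$ is never arithmetic.

\subsection{Main results}

Any one of the following conditions will suffice. In each of them $C$ and $\gamma$ are some positive constants.
\begin{description}
\item[(Y1)] $\bPi(wz)\le C\e^{-\gamma w}\,\bPi(z)$ for all $w,z\ge1$.
\item[(Y2)] $\int_1^\infty\e^{\gamma z}\,\Pi(\d z)<\infty$, and either $R_2$ is bounded or $R_0(x)\le0$ for large $x$.
\item[(Y3)] $\bPi(wz)\le Cw^{-\gamma}\,\bPi(z)$ for all $w,z\ge1$, and $\liminf_{x\to\infty}R_2(x)\bPi(x)>0$.
\item[(Y4)] $R_1(x)\ge\gamma x^2$, $R_0(x)\le Cx$ and $R_2(x)\le Cx$ for large $x$.
\item[(Y5)] $\sup_x\E_x\tau<\infty$.
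\end{description}

\begin{theorem}[Yaglom limit]\label{main}
Suppose that one of {\rm(Y1)--(Y5)} holds. In cases {\rm(Y1)} and {\rm(Y2)} suppose also that $R_2$ is unbounded or that $\Pi$ is not arithmetic. Then the following are equivalent:
\begin{enumerate}
\item[\rm(a)] $\lambda_0>0$;
\item[\rm(b)] there is a QSD;
\item[\rm(c)] $\mu_t$ converges weakly for some initial law $\mu$;
\item[\rm(d)] $\mu_t$ converges weakly for every initial law $\mu$ with bounded support.
\end{enumerate}
In this case, for every $\mu$ with bounded support,
\begin{equation}\label{ratio}
\lim_{t\to\infty}\frac{\P_\mu(\tau>t+s)}{\P_\mu(\tau>t)}=\e^{-\lambda_0s},\qquad s\ge0,
\end{equation}
and the limit of $\mu_t$ is the unique QSD under which $\tau$ has rate $\lambda_0$. Under {\rm(SF)} the convergence holds in total variation.
\end{theorem}

The limit is the \emph{minimal} QSD, the one with the smallest mean extinction time. The next theorem gives a formula for it and describes all domains of attraction. It needs none of (Y1)--(Y5). When $\lambda_0>0$, put $Gf(x)=\E_x\int_0^\tau f(X_s)\,\d s$. If $f$ is bounded and vanishes on $[b,\infty)$, then $Gf$ is constant on $[b,\infty)$, and we set $Kf=Gf(b)-Gf$.

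\begin{theorem}[Domains of attraction]\label{attr}
Let $\mu$ be any law on $(0,\infty)$. Then $\mu_t$ converges weakly if and only if, for some $\lambda\in(0,\infty)$,
\begin{equation}\label{ratiol}
\lim_{t\to\infty}\frac{\P_\mu(\tau>t+s)}{\P_\mu(\tau>t)}=\e^{-\lambda s},\qquad s\ge0 .
\end{equation}
In this case $\lambda\le\lambda_0$, and the limit $\nu_\lambda$ is the only QSD under which $\tau$ has rate $\lambda$. It is given by
\begin{equation}\label{nu}
\nu_\lambda(f)=\lambda\sum_{k\ge0}(-\lambda)^kK^{k+1}f(0),\qquad f\in C_c^2(0,\infty).
\end{equation}
Under {\rm(SF)} the convergence holds in total variation.
\end{theorem}

For the negative result we use a condition of slow decay.
\begin{description}
\item[(S)] There are $1\le y_n<z_n$ with $z_n\to\infty$ such that $g_n:=-\log\Pi([z_n,\infty))$ is finite, $-\log\bPi(y_n)\sim g_n$, and $y_ng_n/z_n\to0$.
\end{description}

\begin{theorem}[Failure of Yaglom's theorem]\label{counter}
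Suppose that $\Pi$ satisfies {\rm(S)}, and let $R_1(x)=R_2(x)=x\wedge1$. There is a drift $R_0\le0$ for which the standing assumptions hold, $\lambda_0\ge1$, and for every $x>0$ there are times $t_n\to\infty$ with
\[
\P_x(X_{t_n}\le r\mid\tau>t_n)\to0\qquad\text{for all }r>0 .
\]
Condition {\rm(S)} holds whenever $\bPi$ is regularly varying at infinity. For any measurable $g\ge0$ with $g(z)=o(z)$ at infinity, it also holds for some infinite measure $\Pi$ with $\int_{(1,\infty)}\e^{g}\,\d\Pi<\infty$.
\end{theorem}

\begin{remark}
Condition (Y1) involves none of $R_0,R_1,R_2$. It holds for bounded jumps. It also holds whenever $c_1\e^{-\gamma_1z}\le\bPi(z)\le c_2\e^{-\gamma_2z}$ on $[1,\infty)$ with positive constants, as for gamma and tempered stable measures. For $\Pi=0$ we recover the known theorem for diffusions without spectral theory.

Condition (Y3) covers $\alpha$-stable jumps with $R_2(x)\ge cx^\alpha$ at infinity and arbitrary $R_0,R_1$. Condition (Y5) says that $X$ comes down from infinity. It follows from (A2) and the drift condition of \cite{LZZ}.

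By Theorem~\ref{counter}, the exponential moment in (Y2) cannot be replaced by any subexponential moment, and the growth condition in (Y3) cannot be omitted. We do not claim that (Y1)--(Y5) exhaust the processes with a Yaglom limit. Unlike \cite{LZZ}, we obtain no rate of convergence.
\end{remark}

\subsection{Application: competition and Brownian environment}

\begin{example}
Let $g\ge0$, and consider
\[
R_0(x)=\beta x-g(x),\qquad R_1(x)=2cx+\sigma^2x^2,\qquad R_2(x)=x,
\]
subject to the standing assumptions. This is a CB-process with competition $g$ in a Brownian environment of strength $\sigma$. Write $L$ for its generator.

If $\sigma>0$, then (Y4) holds for every $\Pi$ and every $g$. Suppose that $\beta<\sigma^2/2$. For small $r>0$ we have $Lx^r\le-\lambda x^r$ with $\lambda>0$. Choose $t_1$ with $\rho:=\P_1(\tau>t_1)<1$. Then $\P_x(\tau>t+t_1)\le\rho\,\P_x(\tau>t)+x^r\e^{-\lambda t}$. So $\lambda_0>0$ and the Yaglom limit exists.

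If $\sigma=0$, $\beta\le0$ and $\Pi$ has an exponential moment, then (Y2) holds. Suppose that $g(x)\ge b\sqrt x$ with $b>0$. For $f(x)=\e^{k\sqrt x}$,
\[
\frac{Lf}f\le-\frac{bk}2+k^2\Big(\frac c4+\frac18\int_0^\infty z^2\e^{k\sqrt z}\,\Pi(\d z)\Big),
\]
which is negative for small $k$. Again $\lambda_0>0$. Thus square-root competition already gives a critical CB-process a Yaglom limit, whereas \cite{LWZ,LZZ} require superlinear competition.
\end{example}

\section{Descent times}

For $0\le a\le b$, let $T(a,b)$ have the law of $\tau_a$ under $\P_b$. There are no negative jumps, so the strong Markov property gives
\begin{equation}\label{add}
T(a,c)\overset{d}{=}T(a,b)+T(b,c),\qquad a\le b\le c,
\end{equation}
with independent summands. In particular $\P_x(\tau>t)$ is non-decreasing in $x$. The generator is
\[
Lf(x)=R_0(x)f'(x)+\tfrac12R_1(x)f''(x)+R_2(x)\int_0^\infty[f(x+z)-f(x)-zf'(x)]\,\Pi(\d z).
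\]
With $\psi(k)=\int(\e^{-kz}-1+kz)\,\Pi(\d z)$ we have
\begin{equation}\label{Lexp}
L\e^{-kx}=\big[-kR_0(x)+\tfrac12k^2R_1(x)+R_2(x)\psi(k)\big]\e^{-kx}.
\end{equation}
Constants $c,C>0$ may change from line to line.

\begin{lemma}\label{basic}
{\rm(i)} $T(a,b)\to0$ in probability as $b-a\to0$ with $a,b$ in a compact subset of $(0,\infty)$. Hence the $\P_x$-law of $\tau$ on $[0,\infty]$ is weakly continuous in $x>0$.

{\rm(ii)} $\lambda_0$ is finite and independent of $x$, and
\begin{equation}\label{last}
\P_x(X_s\ge x\text{ for some }s\ge t)\le\e^{-\lambda_0t},\qquad x,t>0 .
\end{equation}
\end{lemma}

\begin{proof}
(i) Let $a,b\in[r,R]$ with $r>0$. If $\int_0^1z\,\Pi(\d z)=\infty$, then $\psi(k)/k\to\infty$. So by (A1) and \eqref{Lexp} there is $k$ such that $f(x)=\e^{-kx}$ satisfies $Lf\ge c$ on $[r,2R]$. Let $\sigma$ be the exit time from $(a,2R)$. Dynkin's formula shows that $\E_b\sigma<\infty$ and
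\[
c\,\E_b\sigma+(f(a)-f(2R))\,\P_b(\sigma<\tau_a)\le f(a)-f(b).
\]
This proves the first claim. The second follows from \eqref{add}.

(ii) For $x<y$ we have $\E_y\e^{\lambda\tau}\ge\E_x\e^{\lambda\tau}\ge\P_x(X_1>y)\,\E_y\e^{\lambda\tau}$. So $\lambda_0$ does not depend on $x$. Let $q$ be the probability in \eqref{last}; it is positive by \eqref{irr}. The strong Markov property at $\inf\{s\ge t:X_s\ge x\}$ gives $\P_x(\tau>t+r)\ge q\,\P_x(\tau>r)$. Hence $\P_x(\tau>nt)\ge q^n$ for all $n$, and $0<q\le\e^{-\lambda_0t}$.
\end{proof}

\emph{From here to the end of Section~5 we assume that $\lambda_0>0$.} Put
\[
H(x)=\E_x\tau,\qquad\text{so that}\qquad\E\,T(a,b)=H(b)-H(a).
\]
A law is \emph{non-lattice} if its characteristic function has modulus less than $1$ away from the origin.

\begin{lemma}\label{Hlem}
{\rm(i)} $H$ is continuous and strictly increasing on $[0,\infty)$.

{\rm(ii)} If $H(b)-H(a)\le h$, then $\P(T(a,b)>2t)\le\e^{-\lambda_0t}+2^{1-t/(2h)}$.

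{\rm(iii)} $\P_x(\tau\in I)>0$ for every $x>0$ and every nonempty open interval $I\subset(0,\infty)$. Each $T(a,b)$ with $a<b$ is non-lattice.
\end{lemma}

\begin{proof}
(i) Strict monotonicity holds because $T(a,b)>0$ for $a<b$. Continuity on $(0,\infty)$ follows from Lemma~\ref{basic}(i) and uniform integrability. By quasi-left-continuity $\tau_a\uparrow\tau$ as $a\downarrow0$, so $H(a)=\E_1[\tau-\tau_a]\to0$.

(ii) If $\tau_a>2t$, then either $X_s\ge b$ for some $s\ge t$, or $X$ stays in $(a,b)$ during $[t,2t]$. Use \eqref{last} for the first event. For the second, iterate the bound $\P_y(\tau_a>2h)\le\frac12$, $y\in(a,b)$.

(iii) Take $[s,s+\delta]\subset I$ and $\varepsilon>0$ with $H(\varepsilon)<\delta$. By \eqref{irr}, $\P_x(\tau\in I)\ge\P_x(0<X_s<\varepsilon)(1-H(\varepsilon)/\delta)>0$. So $T(a,b)$ is positive and takes arbitrarily small values. This is impossible for a lattice law.
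\end{proof}

\begin{lemma}\label{lower}
For every initial law $\mu$ and every nonempty open interval $I$,
\[
\liminf_{t\to\infty}t^{-1}\log\P_\mu(\tau\in t+I)\ge-\lambda_0 .
\]
\end{lemma}

\begin{proof}
We may assume that $I\subset(0,\infty)$. Let $\lambda'>\lambda>\lambda_0$. Choose $a>0$ so small that $\mu((a,\infty))>0$ and $2^{-1/(2H(a))}<\e^{-\lambda}$. Put $\sigma_k=\inf\{s\ge k:X_s=a\}$ and $u_k=\P_a(\sigma_k\le k+1)$.

If $k$ is the last integer with $\sigma_k<\infty$, then $\sigma_k\le k+1$ and $X<a$ from time $k+1$ on. From any starting point, $X$ stays in $(0,a)$ for a time $t$ with probability at most $2^{1-t/(2H(a))}$. Therefore
\[
\infty=\E_a\e^{\lambda\tau}\le C\sum_{k\ge0}u_k\e^{\lambda k},
\]
and we can fix $k\ge1$ with $u_k\ge\e^{-\lambda'k}$.

Now require $X$ to reach $a$ before time $1$. Then require it to make successive returns to $a$, each after a time in $[k,k+1]$, until a return occurs after time $t-k-1$. This has probability at least $c\,u_k^{t/k+1}$. The last return takes place at a time $t-r$ with $r\in[0,k+1]$. The function $r\mapsto\P_a(\tau\in r+I)$ is positive and lower semicontinuous, so it is bounded below on $[0,k+1]$. Hence $\P_\mu(\tau\in t+I)\ge c\,\e^{-\lambda't}$ for large $t$.
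\end{proof}

\section{Rigidity of nearly lattice descents}

In this section and the next, the hypotheses of Theorem~\ref{main} are in force.

\subsection{Phase locking}

By \eqref{add} and the continuity of $H$, $T(a,b)$ is a sum of independent nonnegative variables with arbitrarily small means. So it is infinitely divisible:
\[
\E\,\e^{i\xi T(a,b)}=\exp\Big(i\xi d_{a,b}+\int_0^\infty(\e^{i\xi u}-1)\,\Lambda_{a,b}(\d u)\Big).
\]
The drift $d_{a,b}\ge0$ and the measure $\Lambda_{a,b}$ are additive over adjacent intervals, and $d_{a,b}+\int u\,\Lambda_{a,b}(\d u)=H(b)-H(a)$. Fix a period $p>0$, let $\xi=2\pi/p$, and define
\[
A(a,b)=\int_0^\infty(1-\cos\xi u)\,\Lambda_{a,b}(\d u),\qquad
\Theta(a,b)=d_{a,b}+\frac1\xi\int_{(0,p/2]}\sin(\xi u)\,\Lambda_{a,b}(\d u).
\]
Both are nonnegative and additive. They are continuous, since $A\le\xi(H(b)-H(a))$ and $\Theta\le H(b)-H(a)$. Moreover
\begin{equation}\label{cf}
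\E\,\e^{i\xi T(a,b)}=\e^{-A(a,b)+i\xi\Theta(a,b)+i\epsilon(a,b)},\qquad
\epsilon(a,b)^2\le\frac4p\,(H(b)-H(a))\,A(a,b).
\end{equation}
Here $\epsilon(a,b)=\int_{(p/2,\infty)}\sin(\xi u)\,\Lambda_{a,b}(\d u)$, and the bound follows from the Cauchy--Schwarz inequality and $\sin^2\le2(1-\cos)$.

Call a sequence of intervals $[a_n,b_n]$ \emph{resonant} if $a_n\to\infty$, $H(b_n)-H(a_n)$ is bounded, and $A(a_n,b_n)\to0$.

\begin{lemma}\label{lock}
Let $[a_n,b_n]$ be resonant. There are $\delta_n\to0$ and events $\Omega_n$ with $\P_{b_n}(\Omega_n)\to1$ on which, for all $t\le\tau_{a_n}$,
\begin{equation}\label{phase}
A(a_n,X_t)\le\delta_n,\qquad\big|\Theta(a_n,X_t)+t-\Theta(a_n,b_n)-pJ_t\big|\le\delta_n .
\end{equation}
Here $J$ is integer-valued and non-decreasing, and $J_0=0$. It increases only at jumps of $X$ with $\Theta(X_{t-},X_t)\ge p-2\delta_n$.
\end{lemma}

\begin{proof}
Let $\varphi_n(x)=\E_x\e^{i\xi\tau_{a_n}}$. The process $\e^{i\xi t}\varphi_n(X_t)$, stopped at $\tau_{a_n}$, is a c\`adl\`ag martingale whose terminal value has modulus $1$. By Doob's inequality,
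\[
\E_{b_n}\sup_{t\le\tau_{a_n}}\big|\e^{i\xi t}\varphi_n(X_t)-\varphi_n(b_n)\big|^2\le4\big(1-\e^{-2A(a_n,b_n)}\big)\to0 .
\]
The stopped process $H(X_t)-H(a_n)$ is a nonnegative supermartingale, so
\begin{equation}\label{maxH}
\P_{b_n}\Big(\sup_{t\le\tau_{a_n}}H(X_t)-H(a_n)>R\Big)\le\frac{H(b_n)-H(a_n)}R .
\end{equation}
Comparing moduli in \eqref{cf} gives $\sup_tA(a_n,X_t)\to0$ in probability. With \eqref{maxH} this gives $\sup_t|\epsilon(a_n,X_t)|\to0$ in probability. Comparing arguments now yields \eqref{phase} with integers $J_t$. Finally, $t\mapsto\Theta(a_n,X_t)+t$ is c\`adl\`ag and jumps only upwards, at jump times of $X$. This gives the properties of $J$ once $\delta_n<p/4$.
\end{proof}

\subsection{Resonant intervals are long}

The next proposition is the only place where (Y1)--(Y4) and the non-arithmetic assumption are used.

\begin{proposition}\label{gauge}
Suppose that one of {\rm(Y1)--(Y4)} is the condition assumed in Theorem~\ref{main}. For every $p>0$ and $\theta\in(0,p/2]$ there is a non-decreasing function $\ell\ge0$ with the following properties.
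\begin{enumerate}
\item[\rm(G1)] For every $\eta>0$ there is $M$ such that $R_2(u_1)\,\Pi([u_{k+1}-u_1,\infty))\le\eta^k$ whenever $k\ge1$, $u_1\ge M$ and $u_{i+1}-u_i\ge M\ell(u_i)$ for $1\le i\le k$.
\item[\rm(G2)] If $[a_n,b_n]$ is resonant and $\Theta(a_n,b_n)\ge\theta$, then for every $M$ we have $b_n-a_n>M\ell(a_n)$ for all large $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $\Pi=0$, take $\ell=0$. Otherwise we distinguish three cases.
\begin{itemize}
\item \emph{Case I:} (Y4). Put $\ell(x)=x$.
\item \emph{Case II:} (Y2) with $R_2$ unbounded. Put $\ell=\sqrt{R_2}$.
\item \emph{Case III:} (Y1), (Y3), or (Y2) with $R_2$ bounded. Choose $Q$ with
\begin{equation}\label{Q}
\e^{-Q\theta}+\e^{-3\lambda_0p/4}<1,
\end{equation}
and put $\ell(x)=\inf\{z\ge1:R_2(x)\bPi(z)\le Q\}$. Then $R_2(x)\bPi(\ell(x))\le Q$.
\end{itemize}

\textbf{Step 1: (G1).} Let $\rho$ be the quantity to be bounded, and let $M$ be large.

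In Case I, $u_{k+1}-u_1\ge M^ku_1$. Since $\int_1^\infty z\,\Pi(\d z)<\infty$, we get $\rho\le CM^{-k}$.

Under (Y2), $u_{k+1}-u_1\ge kM\ell(u_1)$, and $R_2\le C\ell^2$ and $\ell\ge c$ on $[1,\infty)$. So $\rho\le C\ell(u_1)^2\e^{-\gamma kM\ell(u_1)}\le C\e^{-ckM}$.

Under (Y1), $\rho\le R_2(u_1)\bPi(kM\ell(u_1)/2)\le CQ\e^{-\gamma kM/2}$.

Under (Y3), if $x$ is large and $\ell(x)\le x$, then $c\le R_2(x)\bPi(x)\le CQ(\ell(x)/x)^\gamma$. So $\ell(x)\ge c_1x$ for large $x$, with $c_1\in(0,1]$. Hence $u_{k+1}-u_1\ge(c_1M)^k\ell(u_1)$ and $\rho\le C(c_1M)^{-\gamma k}$.

In every case (G1) follows.

\smallskip
Suppose now that (G2) fails. We pass to a subsequence and decrease $b_n$. This gives a resonant sequence with
\[
\Theta(a_n,b_n)=\theta,\qquad b_n-a_n\le M\ell(a_n).
\]
Write $T_n=\tau_{a_n}$. On $\Omega_n$, \eqref{phase} gives
\begin{equation}\label{Tn}
|T_n-\theta-pJ_{T_n}|\le\delta_n .
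\end{equation}

\textbf{Step 2: Cases I and II.} Let $f(x)=\e^{-kx/\ell(a_n)}$. There is $c>0$ such that, for each large $k$, we have $Lf\ge ck^2f$ on $[a_n,\infty)$ for all large $n$. Indeed, in Case I the bracket in \eqref{Lexp} is at least $-Ckx/a_n+\gamma(kx/a_n)^2/2$. In Case II it is at least $R_2(a_n)\psi(k/\sqrt{R_2(a_n)})$, and $\psi(u)\ge cu^2$ on $[0,1]$.

So $\e^{-ck^2t}f(X_t)$, stopped at $T_n$, is a bounded submartingale. Hence $\E_{b_n}\e^{-ck^2T_n}\ge\e^{-kM}$. By \eqref{Tn} the left side has upper limit at most $\e^{-ck^2\theta}$. This is a contradiction for large $k$.

\smallskip
\textbf{Step 3: Case III with $R_2(\infty)\,\Pi((0,\infty))=\infty$.} There is $c_0\in(0,1]$ such that
\[
R_2(a_n)\,\Pi([c_0\ell(a_n),\infty))\ge Q\qquad\text{for large }n .
\]
If $\ell(a_n)>1$, this holds by the definition of $\ell$. If $\ell(a_n)=1$, it holds for small $c_0$ because the total jump rate is unbounded. We split $\Omega_n$ into two parts.

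Suppose first that $J_{T_n}\ge1$. Since $\Theta\ge0$, \eqref{phase} shows that $J$ increases before time $\theta+2\delta_n<3p/4$. Also $T_n>3p/4$ by \eqref{Tn}. Thus $\Theta(a_n,X_{3p/4})\ge\theta+p/4-\delta_n>\theta$, and so $X_{3p/4}>b_n$. By \eqref{last} this has probability at most $\e^{-3\lambda_0p/4}$.

Suppose next that $J_{T_n}=0$. Take a partition $a_n=y_0<\dots<y_m=b_n$ with mesh at most $c_0\ell(a_n)$ and $m\le M/c_0+1$. Consider a jump of size at least $c_0\ell(a_n)$ at a time $t\le T_n$. Either $X_{t-}\le y_i\le X_t$ for some $i$, or $X_{t-}>y_m$. In both cases \eqref{phase} gives $|\theta-t-\Theta(a_n,y_i)|\le\delta_n$ for some $i$. So there is no such jump during the deterministic set
\[
S_n=\{0<t<\theta-\delta_n:\ |\theta-t-\Theta(a_n,y_i)|>\delta_n\text{ for all }i\},
\]
whose Lebesgue measure tends to $\theta$. During $S_n$ we have $X\ge a_n$. Therefore $N$ has no atom in $S_n\times[c_0\ell(a_n),\infty)\times(0,R_2(a_n)]$. This has probability at most $\e^{-Q\theta}+o(1)$.

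Since $\P_{b_n}(\Omega_n)\to1$, the two bounds contradict \eqref{Q}.

\smallskip
\textbf{Step 4: Case III with $R_2(\infty)\,\Pi((0,\infty))<\infty$.} Now $R_2$ and $\ell$ are bounded, and $\Pi$ is finite and not arithmetic. We first claim that
\begin{equation}\label{lip}
H(x+z)-H(x)\le C(1+z),\qquad x\ge1,\ z\ge0 .
\end{equation}
Choose $z_0>0$ with $\bPi(z_0)>0$. A jump larger than $z_0$ takes $X$ out of $(x,x+z_0)$. So, as in Lemma~\ref{Hlem}(ii), $\P(T(x,x+z_0)>2t)\le\e^{-\lambda_0t}+\e^{-R_2(1)\bPi(z_0)t}$. This gives \eqref{lip}.

For $v>0$ define the non-decreasing functions
\[
\omega_n(v)=\inf\{y\ge0:\Theta(a_n,a_n+y)\ge v\},\qquad\alpha_n(v)=A(a_n,a_n+\omega_n(v)),
\]
both being $\infty$ if the set is empty. By Helly's theorem we may assume that they converge pointwise to $[0,\infty]$-valued functions $\omega$ and $\alpha$. Let
\[
v^*=\sup\{v:\omega(v)<\infty,\ \alpha(v)=0\}\ge\theta .
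\]
We show that for almost every $v\in(0,v^*)$ and $\Pi$-almost every $z$,
\begin{equation}\label{shift}
\omega(v)+z=\omega(v+kp)\quad\text{for some integer }k\ge1\text{ with }v+kp<v^* .
\end{equation}

Fix $v_1<v^*$. The intervals $[a_n,a_n+\omega_n(v_1)]$ are resonant by \eqref{lip}. Let $X^n$ start at $a_n+\omega_n(v_1)$, all the $X^n$ being driven by the same noise. Along a subsequence, the events of Lemma~\ref{lock} almost surely occur for all large $n$. Let $(t,z,u)$ be the first atom of $N$ with $u<R_2(\infty)$. The law of $(t,z)$ is equivalent to $\d t\,\Pi(\d z)$.

On $\{t<v_1\}$ put $v=v_1-t$. Almost surely all the points $v+kp$, $k\ge0$, are continuity points of $\omega$ and differ from $v^*$. For large $n$, \eqref{phase} shows that $X^n$ stays above $a_n$ until time $t$. It then makes its first jump, of size $z$, and
\[
\Theta(a_n,X^n_{t-})=v+o(1),\qquad\Theta(a_n,X^n_t)=v+k_np+o(1),\qquad A(a_n,X^n_t)\to0 .
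\]
The integers $k_n$ are bounded by \eqref{lip}, so $k_n=k$ along a further subsequence. Along it, $X^n_{t-}-a_n\to\omega(v)$ and $X^n_t-a_n\to\omega(v+kp)$. Hence $\omega(v+kp)=\omega(v)+z<\infty$. Also $\alpha$ vanishes on $(0,v+kp)$. Thus $v+kp<v^*$, and \eqref{shift} follows.

By \eqref{shift}, $\Pi$ is carried by a countable set. Let $\Sigma$ be the additive semigroup generated by its atoms. Choose $v<v^*$ such that \eqref{shift} holds for every atom at every point $v+kp<v^*$, $k\ge0$. Then
\[
\omega(v)+\Sigma\subset\{\omega(v+kp):v+kp<v^*\}.
\]
By \eqref{lip}, $w\le C(1+\omega(w))$ for $w<v^*$. Hence $\#(\Sigma\cap[0,s])\le C'(1+s)$ for all $s$.

Two incommensurable atoms would make this count grow quadratically. So every finite set of atoms has a greatest common divisor $\delta$. Since $\Sigma$ contains all large multiples of $\delta$, we have $\delta\ge1/C'$. These divisors therefore stabilize as the set grows. Thus $\Pi$ is arithmetic, a contradiction.
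\end{proof}

\subsection{Rigid and flexible cells}

From now on let
\[
\kappa=\lambda_0+2,\qquad h=\frac1{12\kappa}.
\]
Define \emph{grid points} $x_j$ by $H(x_j)=jh$, for integers $0\le j<H(\infty)/h$. The $j$th \emph{cell} is $[x_{j-1},x_j]$, and $T_j=T(x_{j-1},x_j)$. Its \emph{middle third} $[x_j',x_j'']$ is given by $H(x_j')=(j-\frac23)h$ and $H(x_j'')=(j-\frac13)h$. Given $\varepsilon>0$, call the cell \emph{rigid} if $\Var T_j\le\varepsilon$, and \emph{flexible} otherwise.

\begin{proposition}\label{cells}
{\rm(i)} For every $\varepsilon>0$, the weak closure of the set of laws of $T_j$ for flexible $j$ is compact and consists of non-lattice laws.

{\rm(ii)} Let $\eta>0$, and let $\varepsilon$ be small enough. Then, from any state and for any $k\ge1$, the rate of jumps that pass over the middle thirds of $k$ or more rigid cells is at most $\eta^k$.
\end{proposition}

\begin{proof}
If $H(\infty)<\infty$ there are finitely many cells. By Lemma~\ref{Hlem}(iii), (i) holds and no cell is rigid for small $\varepsilon$. So assume that $H(\infty)=\infty$. Then Proposition~\ref{gauge} applies.

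(i) Compactness follows from $\E T_j=h$. Suppose that the laws of $T_{j_n}$, with $j_n$ flexible, converge to a lattice law. Then $j_n\to\infty$ by Lemma~\ref{Hlem}(iii). The corresponding cells $[a_n,b_n]$ are resonant for some period $p$. Take $\ell$ for this $p$ and $\theta=p/2$. Fix $\eta,R>0$ and take $M$ from (G1).

By (G1) with $k=1$, for large $n$ a jump of size at least $M\ell(X_{t-})$ occurs before $\tau_{a_n}$ with probability at most $\eta h$. The event in \eqref{maxH} has probability at most $h/R$. On the rest of $\Omega_n$, an increase of $J$ would produce an interval $[y,y']\subset[a_n,\infty)$ with
\[
H(y')-H(y)\le R,\quad A(y,y')\le\delta_n,\quad\Theta(y,y')\ge p/2,\quad y'-y\le M\ell(y).
\]
By (G2) no such interval exists for large $n$. As $\eta$ and $R$ are arbitrary, $J\equiv0$ with probability tending to $1$. So $T_{j_n}-\Theta(a_n,b_n)\to0$ in probability. By Lemma~\ref{Hlem}(ii), $\Var T_{j_n}\to0$. This contradicts flexibility.

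(ii) Take $\ell$ for $p=h$ and $\theta=h/4$, and take $M$ from (G1). We claim that, for small $\varepsilon$, every rigid cell satisfies
\begin{equation}\label{long}
x_j'\ge M,\qquad x_j''-x_j'\ge M\ell(x_j').
\end{equation}
Otherwise \eqref{long} fails along a sequence $j_n$ with $\Var T_{j_n}\to0$, and necessarily $j_n\to\infty$. Since $\Var T(a,b)=\int u^2\,\Lambda_{a,b}(\d u)$, we have
\[
A(a,b)+|H(b)-H(a)-\Theta(a,b)|\le C\,\Var T(a,b).
\]
So the middle thirds of these cells are resonant, and their $\Theta$-values tend to $h/3$. This contradicts (G2).

Given a state $y$, let $u_1<\dots<u_k$ be the left ends of the first $k$ rigid middle thirds contained in $[y,\infty)$. Let $u_{k+1}$ be the right end of the last of them. Since $R_2$ is non-decreasing, the rate in question is at most $R_2(u_1)\Pi([u_{k+1}-u_1,\infty))$. Now apply \eqref{long} and (G1).
\end{proof}

\section{The ratio limit theorem}

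\subsection{Crossing rigid cells}

Let $V(x)$ be the number of rigid cells contained in $[0,x]$. For $x>0$, let $x^-$ be the largest grid point strictly below $x$. Note that $\E_x\tau_{x^-}\le h$.

\begin{lemma}\label{cross}
If $\varepsilon$ is small enough, then for all $x>0$,
\[
\E_x\int_0^{\tau_{x^-}}2^{V(X_s)}\,\d s\le3h\,2^{V(x)} .
\]
\end{lemma}

\begin{proof}
Let $j$ be the first rigid cell with $x_{j-1}\ge x$, and let $\sigma=\inf\{t:X_t\ge x_j\}$. Put $\sigma=\infty$ if there is no such cell. Then $V(X_s)\le V(x)+1$ for $s<\sigma$, and $V(x_j)\le V(x)+2$. We first show that
\begin{equation}\label{beta}
\beta:=\sup_{x>0}\E_x\big[4^{V(X_\sigma)-V(x)};\sigma<\infty\big]\to0\qquad\text{as }\varepsilon\to0 .
\end{equation}
Fix $t_0$ and $\eta$. Let $\varepsilon\le h^2/72$ be small enough for Proposition~\ref{cells}(ii). By \eqref{last}, $\P_x(t<\sigma<\infty)\le\e^{-\lambda_0t}$. Hence, for $k\ge1$,
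\begin{equation}\label{over}
\P_x\big(\sigma<\infty,\ V(X_\sigma)\ge V(x_j)+k\big)\le\e^{-\lambda_0kt_0}+kt_0\eta^k .
\end{equation}

Say that an \emph{attempt} begins when $X$ enters $[x_j',x_j'']$, and that it ends at the next visit to $x_{j-1}$. Unless $X$ has jumped over the middle third by time $\sigma$, this time falls within an attempt. Given its starting point, the duration of an attempt has mean in $[h/3,2h/3]$ and variance at most $\varepsilon$. So it lies outside $[h/6,5h/6]$ with probability at most $36\varepsilon/h^2\le\frac12$.

This has two consequences. First, at most $6t_0/h+1$ attempts of length at least $h/6$ begin by time $t_0$. So the expected number of all attempts begun by then is at most $2(6t_0/h+1)$. Second, an attempt that reaches $[x_j,\infty)$ must still descend the whole cell, and $\P(T_j>5h/6)\ge\frac12$. So each attempt reaches $[x_j,\infty)$ with probability at most $72\varepsilon/h^2$. Altogether,
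\begin{equation}\label{hit}
\P_x(\sigma<\infty)\le\e^{-\lambda_0t_0}+t_0\eta+144\,\varepsilon h^{-2}(6t_0/h+1).
\end{equation}
By \eqref{over},
\[
\beta\le16\sup_x\P_x(\sigma<\infty)+16\sum_{k\ge1}4^k\big(\e^{-\lambda_0kt_0}+kt_0\eta^k\big).
\]
Choosing $t_0$ large, then $\eta$ small, and then $\varepsilon$ small gives \eqref{beta}.

Let $\sigma_1=\sigma$, and define $\sigma_{n+1}$ in the same way for the process restarted at $\sigma_n$. Then $\sigma_n\to\infty$, and $V(X_s)\le V(X_{\sigma_n})+1$ on $[\sigma_n,\sigma_{n+1})$. Put $Z=\sup_{s\ge\sigma}4^{V(X_s)-V(x)}$, with $Z=0$ if $\sigma=\infty$. The strong Markov property gives $\E_xZ\le4\sum_{n\ge1}\beta^n$. Therefore
\[
\E_x\int_0^{\tau_{x^-}}2^{V(X_s)-V(x)}\,\d s\le2h+\big(\E_x\tau_{x^-}^2\big)^{1/2}\Big(\frac{4\beta}{1-\beta}\Big)^{1/2}.
\]
The second moment is bounded uniformly in $x$ by Lemma~\ref{Hlem}(ii). The claim follows from \eqref{beta}.
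\end{proof}

We fix such an $\varepsilon$ for the rest of the section.

\subsection{Decomposition of the extinction time}

Take a Poisson process of rate $\kappa$, independent of $X$, and cut $[0,\tau]$ into consecutive \emph{blocks}. A block that starts at the state $x$ ends when $X$ reaches $x^-$ (a \emph{success}) or at the next Poisson time (a \emph{failure}), whichever comes first. There are finitely many blocks because $\tau<\infty$. A block is \emph{counted} if it starts at the top of a flexible cell and is a success. Let $\mathcal N$ be the number of counted blocks.

\begin{proposition}\label{many}
For all $x>0$ we have $\E_x[\e^{\kappa\tau}2^{-\mathcal N}]\le2^{V(x)+1}$.
\end{proposition}

\begin{proof}
Let $W=2^V$ at grid points and $W=2^{V+1}$ elsewhere. Consider a block that starts at $x$ and has duration $D$. Integrating out the Poisson clock and using Lemma~\ref{cross}, we get $\E_x[\e^{\kappa D};\text{success}]=1$ and
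\[
\E_x[\e^{\kappa D}W(X_D);\text{failure}]=\kappa\,\E_x\int_0^{\tau_{x^-}}W(X_s)\,\d s\le6\kappa h\,2^{V(x)}=2^{V(x)-1}.
\]
On a success, consider $2^{-\I\{\text{counted}\}}W(x^-)$. If $x$ is a grid point, this equals $2^{V(x)-1}$, whether the cell below $x$ is rigid or flexible. Otherwise it equals $2^{V(x)}$. In all cases
\[
\E_x\big[\e^{\kappa D}2^{-\I\{\text{counted}\}}W(X_D)\big]\le W(x).
\]
Iterate over the blocks, and use Fatou's lemma and $W(0)=1$.
\end{proof}

Let $\mathcal G$ be generated by the starting states and outcomes of all blocks, together with the durations of the uncounted ones. A successful block ends at a state determined by its starting state. So the strong Markov property gives
\begin{equation}\label{decomp}
\tau=U+S,\qquad S=\zeta_1+\dots+\zeta_{\mathcal N},
\end{equation}
where $U$ and $\mathcal N$ are $\mathcal G$-measurable and the $\zeta_i$ are independent given $\mathcal G$. Each $\zeta_i$ has conditional law proportional to $\e^{-\kappa u}\,\P(T_j\in\d u)$ for some flexible $j$.

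Let $\mathcal K$ be the set of probability laws proportional to $\e^{-ru}m(\d u)$, with $r\in[1,3]$ and $m$ in the compact set of Proposition~\ref{cells}(i). It contains the law of each $\zeta_i$ tilted by $\e^{\vartheta u}$, for $|\vartheta-\lambda_0|\le1$. The set $\mathcal K$ is compact. Its members are non-lattice and have uniformly bounded third moments. Their variances therefore lie in an interval $[v_0,v_1]\subset(0,\infty)$. We need the following uniform version of Stone's local limit theorem \cite{Sto}.

\begin{lemma}\label{llt}
For each $n$, let $\bar S_n$ be the centred sum of at least $n$ independent variables with laws in $\mathcal K$, and let $s_n^2$ be its variance. Then $\sqrt{2\pi}\,s_n\P(\bar S_n\in\cdot)$ converges vaguely to Lebesgue measure.
\end{lemma}

\begin{proof}
For every $R$ there is $c_R>0$ such that $|\hat m(\xi)|\le\e^{-c_R\xi^2}$ for $m\in\mathcal K$ and $|\xi|\le R$. Near $0$ this follows from the moment bounds, and away from $0$ from compactness. Let $g$ be continuous and integrable, with Fourier transform $\hat g$ supported in $[-R,R]$. By Lyapunov's central limit theorem and dominated convergence,
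\[
s_n\E g(\bar S_n)=\frac1{2\pi}\int\hat g(\xi/s_n)\,\E\,\e^{i\xi\bar S_n/s_n}\,\d\xi\to\frac1{\sqrt{2\pi}}\int g(u)\,\d u .
\]
Such functions determine vague convergence \cite[Theorem~10.7]{Bre}.
\end{proof}

\begin{proposition}\label{ratioprop}
The limit \eqref{ratio} holds for every $\mu$ with bounded support.
\end{proposition}

\begin{proof}
Let $I$ be a bounded interval of positive length, and fix $\delta\in(0,1)$. Put $k(\vartheta)=\log\E_\mu[\e^{\vartheta S}\mid\mathcal G]$. Then $k''\ge v_0\mathcal N$ on $[\lambda_0-1,\lambda_0+1]$. Consider the $\mathcal G$-measurable event
\[
E_t=\{\mathcal N\ge t,\ \ k'(\lambda_0-\delta)\le t-U\le k'(\lambda_0+\delta)\}.
\]

\textbf{Step 1: the complement of $E_t$ is negligible.} By Proposition~\ref{many},
\[
\P_\mu(\tau\in t+I,\ \mathcal N<t)\le C\,2^t\e^{-\kappa t}\le C\e^{-(\lambda_0+1)t}.
\]
On $\{\mathcal N\ge t\}\setminus E_t$, let $\vartheta=\lambda_0+\delta$ if $t-U>k'(\lambda_0+\delta)$, and $\vartheta=\lambda_0-\delta$ otherwise. Fix $\lambda<\lambda_0$ with $\lambda_0-\lambda<\min\{\delta/2,v_0\delta^2/16\}$. Then $(\vartheta-\lambda)(t-U)\ge(\vartheta-\lambda)k'(\vartheta)$. By Taylor's formula,
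\[
k(\vartheta)-k(\lambda)-(\vartheta-\lambda)(t-U)\le-\tfrac12v_0\mathcal N(\vartheta-\lambda)^2\le-v_0\delta^2t/8 .
\]
On this event, therefore,
\[
\P_\mu(\tau\in t+I\mid\mathcal G)\le C\e^{k(\vartheta)-\vartheta(t-U)}\le C\e^{-(\lambda+v_0\delta^2/8)t}\,\e^{\lambda U+k(\lambda)} .
\]
The last factor has expectation $\E_\mu\e^{\lambda\tau}<\infty$. So $\P_\mu(\tau\in t+I,\,E_t^c)\le C\e^{-(\lambda_0+c)t}$. By Lemma~\ref{lower},
\begin{equation}\label{negl}
\P_\mu(\tau\in t+I)\sim\P_\mu(\tau\in t+I,\,E_t).
\end{equation}

\textbf{Step 2: the estimate on $E_t$.} On $E_t$ there is a unique $\vartheta\in[\lambda_0-\delta,\lambda_0+\delta]$ with $k'(\vartheta)=t-U$. Tilt the conditional law of $S$ by $\e^{\vartheta S}$. Under the tilted law, $\tau-t$ is a centred sum of at least $t$ independent variables with laws in $\mathcal K$. Lemma~\ref{llt} holds for every sequence of such sums. Hence
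\[
\P_\mu(\tau\in t+I\mid\mathcal G)=\frac{\e^{k(\vartheta)-\vartheta k'(\vartheta)}}{\sqrt{2\pi k''(\vartheta)}}\Big(\int_I\e^{-\vartheta u}\,\d u+o(1)\Big),
\]
where the $o(1)$ is uniform on $E_t$. The prefactor does not depend on $I$. The integral differs from $\int_I\e^{-\lambda_0u}\,\d u$ by a factor $\e^{O(\delta)}$.

Apply this and \eqref{negl} to $I=(s,s+1]$ and $I=(0,1]$. Letting $t\to\infty$ and then $\delta\to0$, we obtain
\[
\frac{\P_\mu(t+s<\tau\le t+s+1)}{\P_\mu(t<\tau\le t+1)}\to\e^{-\lambda_0s}.
\]
Summing numerators and denominators over $t,t+1,t+2,\dots$ gives \eqref{ratio}.
\end{proof}

\section{Convergence of the conditioned laws}

\begin{proof}[\bf Proof of Theorem \ref{attr}]
Write $F(t)=\P_\mu(\tau>t)$, so that $\P_{\mu_t}(\tau>s)=F(t+s)/F(t)$.

Suppose that $\mu_t\to\nu$ weakly. By Lemma~\ref{basic}(i), $F(t+s)/F(t)\to\P_\nu(\tau>s)$ at the continuity points of the limit. The limit is therefore multiplicative in $s$. It tends to $1$ as $s\downarrow0$, and it is not identically $1$ by (A2). This proves \eqref{ratiol}.

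Conversely, assume \eqref{ratiol}. Then $\E_\mu\e^{\lambda'\tau}<\infty$ for all $\lambda'<\lambda$. So $\lambda_0\ge\lambda>0$, and Lemma~\ref{Hlem} applies. Also $F(t+s)/F(t)\le C\e^{-\lambda s/2}$ for large $t$, so \eqref{ratiol} holds in $L^1(\d s)$. For bounded $f$, the Markov property gives
\begin{equation}\label{green}
\mu_t(Gf)=\int_0^\infty\frac{F(t+s)}{F(t)}\,\mu_{t+s}(f)\,\d s=\int_0^\infty\e^{-\lambda s}\mu_{t+s}(f)\,\d s+o(1).
\end{equation}

\textbf{Step 1: a Volterra bound.} Let $f$ be bounded and vanish on $[b,\infty)$. Then $Kf$ vanishes there too, and $Kf(x)=\E_b\int_0^{\tau_x}f(X_s)\,\d s$ for $x\le b$. During a descent from $y'$ to $y$ the process stays in $[y,\infty)$, and the mean duration is $H(y')-H(y)$. So $Kf$ is continuous. If $|f|\le g$ with $g$ continuous and non-increasing, refining a partition of $[x,b]$ gives $|Kf(x)|\le\int_x^bg\,\d H$. By induction,
\begin{equation}\label{volt}
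|K^mf(x)|\le\|f\|_\infty\frac{(H(b)-H(x))^m}{m!},\qquad x\le b .
\end{equation}
In particular the series in \eqref{nu} converges. Denote its value by $\nu_\lambda(f)$.

\textbf{Step 2: vague convergence.} Let $f\in C_c^2(0,\infty)$ and $t_n\to\infty$. Along a subsequence, each function $s\mapsto\mu_{t_n+s}(K^kf)$, taken to be $0$ for $s<-t_n$, has a weak-$*$ limit $a_k$ in $L^\infty(\mathbb R)$. By \eqref{green},
\[
a_{k+1}(s)=K^{k+1}f(0)-\int_0^\infty\e^{-\lambda r}a_k(s+r)\,\d r .
\]
Differentiating gives $a_k=\lambda K^{k+1}f(0)+(\partial-\lambda)a_{k+1}$ as tempered distributions. Hence
\[
a_0=\lambda\sum_{k<m}(-\lambda)^kK^{k+1}f(0)+(\partial-\lambda)^ma_m .
\]
Test this against a Schwartz function $\phi$ whose Fourier transform is supported in $[-R,R]$. Bernstein's inequality gives $\|(\partial+\lambda)^m\phi\|_1\le(R+\lambda)^m\|\phi\|_1$. So by \eqref{volt} the last term contributes nothing as $m\to\infty$. Such $\phi$ are dense in $L^1$, and therefore $a_0=\nu_\lambda(f)$ almost everywhere. It follows that
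\[
\frac1\delta\int_0^\delta\mu_{t+s}(f)\,\d s\to\nu_\lambda(f)\qquad\text{for every }\delta>0 .
\]
The function $Lf$ is bounded, so Dynkin's formula gives
\[
|\mu_{t+s}(f)-\mu_t(f)|\le s\|Lf\|_\infty+\|f\|_\infty\big(1-F(t+s)/F(t)\big).
\]
Taking $\delta$ small, we get $\mu_t(f)\to\nu_\lambda(f)$. Thus $\mu_t$ converges vaguely on $(0,\infty)$ to a sub-probability measure $\nu_\lambda$ that satisfies \eqref{nu}.

\textbf{Step 3: tightness.} We have $\mu_t((0,a])\,(1-H(a)/s)\le1-F(t+s)/F(t)$. Taking $s$ small and then $a$ small shows that no mass escapes to $0$.

By \eqref{green} with $f=1$, $\mu_t(H)\to1/\lambda$. This gives tightness at infinity if $H(\infty)=\infty$. Suppose that $H(\infty)<\infty$, and let $m=1-\nu_\lambda((0,\infty))$. Then $\liminf_t\mu_t((r,\infty))\ge m$ for each $r$. By \eqref{green}, for every $r'$,
\[
m/\lambda\le\sup_xG\I_{(r,\infty)}(x)\le H(\infty)-H(r')+G\I_{(r,\infty)}(r').
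\]
Letting $r\to\infty$ and then $r'\to\infty$ gives $m=0$. So $\mu_t\to\nu_\lambda$ weakly.

\textbf{Step 4: conclusion.} For $f\in C_c(0,\infty)$, the function $Gf$ is bounded and continuous. So \eqref{green} gives $\nu_\lambda=\lambda\,\nu_\lambda G$. For bounded $f$, the function $u(t)=\E_{\nu_\lambda}[f(X_t);\tau>t]$ then satisfies $u(t)=\lambda\int_t^\infty u(s)\,\d s$. Hence $u(t)=\e^{-\lambda t}u(0)$, and $\nu_\lambda$ is a QSD with rate $\lambda$. If $\nu$ is any QSD with this rate, the above with $\mu=\nu$ shows that $\nu=\nu_\lambda$.

Under (SF), Skorokhod's representation and dominated convergence give $\P_{\mu_t}(X_1\in\cdot)\to\P_{\nu_\lambda}(X_1\in\cdot)$ in total variation. Restricting to $(0,\infty)$ and normalizing, we get $\mu_{t+1}\to\nu_\lambda$ in total variation.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Assume (a). Proposition~\ref{ratioprop} gives \eqref{ratio}. Theorem~\ref{attr} then gives (b), (d) and the remaining assertions. Each of (b) and (d) implies (c). Finally, (c) implies (a) by Theorem~\ref{attr}.
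\end{proof}

\section{Processes without a Yaglom limit}

We choose the drift so that, at certain times, survival is most likely due to one huge jump followed by a long descent that is not yet finished.

\begin{proof}[\bf Proof of Theorem \ref{counter}]
\textbf{Step 1: construction.} Put
\[
e_n=\tfrac12\,4^{-n},\qquad p_n=1+2\cdot4^{-n},\qquad q_n=1+4\cdot4^{-n}.
\]
Then $q_{n+1}<p_n$ and $p_n(1+2e_n)<q_n\le2$. We select a sparse subsequence in (S), relabel it $(y_n,z_n,g_n)_{n\ge1}$, and put $z_0=0$ and
\[
c_n=\frac{g_n}{p_nz_n},\qquad s_n=\frac{g_n}{q_n},\qquad s_n'=\frac{g_n}{p_n(1+2e_n)},\qquad\delta_n=\frac{e_n}{2+4e_n}.
\]
Let $\chi(x)=\int_0^x\chi'$, where $\chi'$ is positive, non-increasing and $C^1$ on $(0,\infty)$, with
\[
\chi'=c_n\ \text{on }[z_{n-1}+1,z_n],\qquad\chi'(x)\le\frac{c_1}{\sqrt x}\ \text{on }(0,1],\qquad\chi'(x)=\frac{c_1}{2\sqrt x}\ \text{near }0 .
\]
Let $e(\cdot)$ be non-increasing and Lipschitz, equal to $e_1$ on $[0,2]$ and to $e_n$ on $[z_{n-1}+2,z_n+1]$. Define
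\[
R_0(x)=-\frac{1+e(x)}{\chi'(x)},\qquad R_0(0)=0 .
\]
By \cite[Theorem~3.1]{LYZ}, locally Lipschitz coefficients with $R_2$ non-decreasing give a pathwise unique strong solution up to extinction or explosion. Since $R_0\le0$, every solution is a nonnegative local supermartingale. So it does not explode, and it stays at $0$ once there.

Let $Z$ be the centred L\'evy process with Gaussian coefficient $1$ and L\'evy measure $\Pi$. Given the first $n-1$ terms of the subsequence, we take the $n$th so far out that:
\begin{enumerate}
\item[(a)] $z_n>z_{n-1}+2$, $c_ny_n\le\frac18$ and $c_n^2\big(2+4\int_{(0,y_n]}z^2\,\Pi(\d z)\big)\le e_n/2$; also $y_n>y_{n-1}$ and $c_n<c_{n-1}$ if $n\ge2$;
\item[(b)] $\bPi(y_n)\exp\{q_{n+1}(\chi(z_n)+1)\}\le e_n/4$;
\item[(c)] $s_n'-s_n\ge n\big(1+g_n+\log\bPi(y_n)\big)$;
\item[(d)] $\P\big(\sup_{s\le s_n'}|Z_s|\ge\delta_nz_n-z_{n-1}-2\big)\le\frac12$.
\end{enumerate}
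This is possible for the following reasons. Along the sequence in (S) we have $g\to\infty$, $y\to\infty$ and $yg/z\to0$. Moreover $\int_{(0,y]}u^2\,\Pi(\d u)\le Cy$. This gives (a). Next, $\chi(z_n)\le g_n/p_n+C_n$, where $C_n$ depends only on the earlier terms, and $\log\bPi(y)\sim-g$. This gives (b) and (c). Finally, (d) follows from $\E\sup_{s\le t}|Z_s|\le Ct$ for $t\ge1$, because $g=o(z)$.

\textbf{Step 2: survival without large jumps.} Let $\rho_m$ be the time of the first jump larger than $y_m$. Put $q_\infty=1$ and $y_\infty=\rho_\infty=\infty$. We claim that
\begin{equation}\label{nojump}
\P_x(\tau\wedge\rho_m>t)\le\e^{2\chi(x)-q_mt},\qquad1\le m\le\infty .
\end{equation}
Let $q=q_m$ and $f=\e^{q\chi}$. Let $L_m$ be $L$ with the integral restricted to $z\le y_m$. Put $\Delta_z=\chi(x+z)-\chi(x)$. By concavity, $\Delta_z\le z\chi'(x)$ and $\Delta_z\le\chi(z)$, and
\[
\frac{L_mf(x)}{f(x)}\le-q(1+e(x))+2R_1(x)\chi'(x)^2+R_2(x)\int_{z\le y_m}\big(\e^{q\Delta_z}-1-q\Delta_z\big)\,\Pi(\d z).
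\]
Let $n\ge1$ be minimal with $x\le z_n+1$. Then $e(x)\ge e_n$ and $(x\wedge1)\chi'(x)^2\le c_n^2$.

For $z\le y_n$ we have $q\Delta_z\le1$, so the integrand is at most $4z^2\chi'(x)^2$. By (a), these jumps and the diffusion term together contribute at most $e_n/2$.

For $z\in(y_k,y_{k+1}]$ with $n\le k<m$, we have $q\le q_{k+1}$ and
\[
\Delta_z\le\chi(y_{k+1})\le\chi(z_k)+c_k+c_{k+1}y_{k+1}\le\chi(z_k)+1 .
\]
By (b), these jumps contribute at most $\sum_{k\ge n}e_k/4=e_n/3$.

So $L_mf\le-qf$. Killing at $\rho_m$, and the compensator of the jumps larger than $y_m$, add only nonpositive terms. By It\^o's formula, $\e^{qt}f(X_t)\I_{\{t<\tau\wedge\rho_m\}}$ is a supermartingale. Since $f\ge1$, \eqref{nojump} follows. The case $m=\infty$ gives (A2) and $\lambda_0\ge1$.

\textbf{Step 3: the extinction rate vanishes along a sequence.} Fix $x$ and let $F(t)=\P_x(\tau>t)$. Since $R_2\le1$, we have $\P_x(\rho_n<\tau)\le H(x)\bPi(y_n)$. Also $\e^{-g_n}\le\bPi(y_n)$. So \eqref{nojump} gives
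\[
F(s_n)\le C\,\bPi(y_n).
\]

A jump of size at least $z_n$ occurs before $\tau$ with probability at least
\[
\e^{-g_n}\,\E_x\int_0^{\tau\wedge\rho_1}R_2(X_s)\,\d s=c\,\e^{-g_n}.
\]
After such a jump, $X$ must pass through $(1-\delta_n)z_n$. Inside $[z_{n-1}+2,z_n]$ it moves like $Z$ with the drift $-(1+e_n)/c_n$. In time $s_n'$ this drift covers the distance $(1-2\delta_n)z_n$. By (d), with probability at least $\frac12$ the process stays in that interval for a further time $s_n'$. Hence
\[
F(s_n')\ge\tfrac12c\,\e^{-g_n}.
\]

By (c), $\log(F(s_n)/F(s_n'))\le C+(s_n'-s_n)/n$ and $s_n'-s_n\ge n$. So there are $t_n\in[s_n,s_n'-1]$ with $F(t_n+1)/F(t_n)\to1$. Finally,
\[
\P_x(X_{t_n}\le r\mid\tau>t_n)\,\P_r(\tau\le1)\le1-F(t_n+1)/F(t_n)\to0,
\]
and $\P_r(\tau\le1)>0$ by Lemma~\ref{Hlem}(iii). This proves the first assertion.

\textbf{Step 4: measures satisfying (S).} If $\bPi$ is regularly varying, take $z_n=n$ and $y_n=n/(\log n)^2$ for large $n$.

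Given $g(z)=o(z)$, let $z_0=1$. Choose $z_n>z_{n-1}+1$ so large that
\[
w_n:=\exp\{-z_n/(nz_{n-1})\}\le2^{-n}z_n^{-1}\e^{-g(z_n)} .
\]
Let $\Pi$ have density $z^{-2}$ on $(0,1]$ and an atom of mass $w_n$ at each $z_n$, $n\ge1$. Then $\int_{(1,\infty)}z\,\e^{g(z)}\,\Pi(\d z)\le1$. With $y_n=z_{n-1}$ we have $\bPi(y_n)=\Pi([z_n,\infty))$ and $y_ng_n/z_n\le1/n$. So (S) holds.
\end{proof}

\end{document}
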